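\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\def\Tr{{\rm Tr}}
\def\p{\partial}
\def\dd{{\rm d}}
\def\nn{\nonumber\\}
\def\K{{\cal K}}
\def\F{{\cal F}}

\begin{document}

\begin{titlepage}
\vspace*{5mm}
\begin{center}
{\large \bf Exact critical acceleration for the Bose-Einstein condensation\\[1mm] in the Rindler space}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{5mm}

\begin{abstract}
We determine the critical acceleration $a_c$ for the Bose-Einstein condensation of a free complex scalar field at the Unruh temperature, for every value of the mass $m$ and the particle density $d$. The known result, $a_c=2\pi\sqrt{3d/m}$, was obtained for $m\ll a_c$ with the distance to the horizon frozen. Once this distance is allowed to vary, a constant chemical potential is unstable, and a uniform condensate singles out the potential that gives each particle its Rindler acceleration. We solve this model exactly, express the critical density as a convergent integral of elementary functions, and prove that $a_c$ exists and is unique. For $m\ll a_c$ it is larger than the known value by a factor $1.153$, which we obtain in closed form. For $m\gg a_c$ we recover Einstein's critical temperature, with a first correction whose sign is opposite to that of an inertial gas.
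\end{abstract}
\end{titlepage}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The Bose-Einstein condensation (BEC) provides one of the main realizations of analogue gravity~\cite{Unruh81}, and it has been proposed as a means to observe the Unruh effect~\cite{Retzker}. By this effect~\cite{FDU,Crispino}, a proper acceleration $a$ comes with the temperature $T_U=a/2\pi$ (we use $c=\hbar=k_B=1$). It is then natural to ask how large an acceleration a condensate can survive.

Takeuchi~\cite{Takeuchi} studied this question for a free complex scalar field of mass $m$ and particle density $d$, and obtained
\begin{align}\label{old}
a_c=2\pi\sqrt{3d/m}.
\end{align}
This is the ultrarelativistic critical temperature of an inertial gas~\cite{HaberWeldon} with $T$ replaced by $T_U$. The derivation has three limitations. It keeps only the leading order in $m/a_c$. It treats the distance $\rho=1/a$ to the horizon as a parameter in the terms containing the chemical potential. Finally, it removes a finite constant by hand, in addition to the vacuum divergence. The non-relativistic situation and the regularization were left open there.

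In this study we remove these three limitations. We show that, for any $m/a_c$, the critical acceleration is the unique solution of
\begin{align}\label{main0}
d=\frac{m\,a_c^2}{16\pi^2}\,I\Big(\frac{m}{a_c}\Big),
\end{align}
where $I$ is the explicit integral (\ref{Idef}). The formula (\ref{old}) corresponds to $I=4/3$. We find instead $I(0)=1.0033$, while $I$ grows like $\sqrt{m/a_c}$ in the non-relativistic situation. The resulting expressions for $a_c$ are (\ref{acR}) and (\ref{acNR}).

The critical moment has the same meaning as in \cite{Takeuchi}. The density seen by the accelerated observer is held fixed, and a uniform zero-mode appears when the thermal excitations can no longer carry that density. Two facts are needed for this to define a single critical acceleration. The thermal density must be largest at the upper bound of the chemical potential, and this largest value must increase with $a$. Neither follows from thermodynamic convexity, because the density is a local quantity in an inhomogeneous system. We prove both.

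We now describe the related work. The formula (\ref{old}) was derived again and applied to wormholes in \cite{Takeuchi2}. In \cite{Das} a non-relativistic gas in an accelerated frame was studied, also with the position frozen in the Hamiltonian. In \cite{Akant} asymptotic expansions were obtained for a non-relativistic gas in a finite volume of a static spacetime. In \cite{Moretti} the two-point functions of a massless field with a constant chemical potential in the Rindler wedge were shown to violate positivity. Charged fields in the Rindler space with a constant electric field, a background different from ours, were solved in \cite{Gabriel}. To our knowledge, the critical acceleration has not been obtained before without freezing $\rho$. Our main tools are known ones: the integral representation of the Coulomb Green's function~\cite{Hostler}, and the subtraction of the zero-temperature Rindler Green's function (see \cite{Linet}, for example).

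%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The model}
\label{model}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We work in the whole right wedge, with the line element $\rho^2\dd\eta^2-\dd\rho^2-\dd x_\perp^2$. An observer at fixed $\rho$ has the acceleration $a=1/\rho$. The Lagrangian density is
\begin{align}\label{L}
{\cal L}=\rho^{-2}\big|\big(\p_\eta-iA(\rho)\big)\phi\big|^2-|\nabla\phi|^2-m^2|\phi|^2,
\end{align}
where $\nabla=(\p_\rho,\p_\perp)$, $m>0$, and $A$ is the chemical potential referred to the time $\eta$. With $\Pi=\rho^{-1}(\p_\eta-iA)\phi$, the proper density of particles minus antiparticles is $q=i(\phi^*\Pi-\Pi^*\phi)$. The Hamiltonian is
\begin{align}\label{H}
H&=\int\dd\rho\,\dd^2x_\perp\Big[\rho\big(|\Pi|^2+|\nabla\phi|^2+m^2|\phi|^2\big)-Aq\Big]\nn
&=\int\dd\rho\,\dd^2x_\perp\,\rho\Big[\big|\Pi+iA\phi/\rho\big|^2+|\nabla\phi|^2+M^2|\phi|^2\Big],
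\qquad M^2\equiv m^2-\frac{A^2}{\rho^2}.
\end{align}

A constant $A\neq0$ is not admissible. To see this, take $\Pi=-iA\phi/\rho$ and $\phi=f(x_\perp)\chi(\Lambda^{-1}\ln m\rho)$, where $f$ and $\chi$ are smooth with compact support and $\chi$ is supported in $(-2,-1)$. As $\Lambda\to\infty$, the gradient and mass terms in $H$ tend to zero, while the term containing $A^2$ is negative and proportional to $\Lambda$. Thus $H$ is unbounded below for any $m$. This reflects the well-known absence of a gap in the Rindler spectrum~\cite{FDU,Crispino}.\footnote{A reflecting wall in front of the horizon opens a gap, but does not lead to a BEC at infinite transverse area. The lowest band is then $\omega_1(k)=\omega_1(0)+O(k^2)$, so that $\int\dd^2k\,[e^{2\pi(\omega_1(k)-A)}-1]^{-1}$ diverges as $A\to\omega_1(0)$, as in a two-dimensional gas.}

The analysis of \cite{Takeuchi} treats $M^2$ as a constant in the radial equation. For $M^2$ to be really constant, we must have
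\begin{align}\label{A}
A(\rho)=\mu\rho ,
\end{align}
and this is the model we study. Here $\mu$ is the chemical potential measured with the proper time; the chemical potential of \cite{Takeuchi} is our $\mu/a$. Physically, (\ref{A}) is an external field which exerts the proper force $\mu a$ on a particle at $\rho=1/a$. From (\ref{H}), $H\ge0$ if and only if $|\mu|\le m$. Since we consider a positive density, we take $0<\mu\le m$.

A uniform zero-mode $\phi=\alpha\neq0$ solves the equation of motion of (\ref{L}) if and only if $M^2\equiv0$. Hence, up to charge conjugation, $A=m\rho$ is the only potential that admits such a condensate. Its force $ma$ is exactly the one needed to keep each particle on its accelerated trajectory.

Our equilibrium states are the Gaussian thermal states of $H$ with the period $2\pi$ in imaginary $\eta$, shifted by a bounded classical solution that depends only on $\rho$. For $\mu<m$ the classical solutions are spanned by $I_0(M\rho)$ and $K_0(M\rho)$, and no nonzero combination is bounded. For $\mu=m$ they are spanned by $1$ and $\ln\rho$. Thus the states are of two kinds:
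\begin{align}\label{states}
\begin{array}{lll}
\textrm{normal}: & \mu\le m,\quad \alpha=0, &\quad d=d_T(\mu,a),\\[1mm]
\textrm{condensed}: & \mu=m,\quad \alpha\neq0, &\quad d=d_T(m,a)+2m|\alpha|^2 .
\end{array}
\end{align}
Here $d$ is the expectation value of $q$ at $\rho=1/a$, measured from its value in the ground state of $H$, and $d_T$ is the part carried by the thermal excitations.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The thermal density}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The path-integral and the subtraction}

We put $\eta=-i\theta$ and expand $\phi-\alpha$ in the modes $e^{-i\nu\theta+ik\cdot x_\perp}$. The Euclidean action is then the quadratic form, with the measure $\dd\rho/\rho$, of
\begin{align}\label{Lnu}
L_\nu&=-(\rho\p_\rho)^2+(k^2+m^2)\rho^2-(i\nu+A)^2\nn
&=-(\rho\p_\rho)^2+\kappa^2\rho^2-2i\nu\mu\rho+\nu^2,\qquad \kappa^2\equiv k^2+M^2 .
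\end{align}
The frequency $\nu$ is an integer at the Unruh temperature, and is continuous in the ground state. Let $D_\nu$ be the solution of $L_\nu D_\nu(\rho,\rho')=\rho\,\delta(\rho-\rho')$ which is bounded at the horizon and decays at infinity.

Each mode contributes $-\Tr\ln L_\nu$ to $\ln Z$, and $2\pi\langle q(\rho)\rangle=\delta\ln Z/\delta A(\rho)$ per unit transverse area. Since $\delta L_\nu=-2(i\nu+A)\delta A$, we have
\begin{align}\label{dT}
d_T=\int\frac{\dd^2k}{(2\pi)^2}\,\lim_{\rho'\to\rho}\,\frac1{2\pi}
\Big(\sum_{\nu\in\mathbb Z}-\int_{-\infty}^{\infty}\dd\nu\Big)\,
2\Big(\mu+\frac{i\nu}{\rho}\Big)D_\nu(\rho,\rho').
\end{align}
The subtracted term is the polarization of the ground state by the external field. It does not depend on the temperature and is not counted as a part of the gas. Because $(\sum_\nu-\int\dd\nu)(\nu^2+\lambda^2)^{-1}=\pi(\coth\pi\lambda-1)/\lambda$, this subtraction is the replacement $\coth\to\coth-1$ made in \cite{Takeuchi}. We will see that (\ref{dT}) is finite, so nothing else has to be removed.

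\subsection{Analysis of $D_\nu$}

The substitution $u=\rho^{-1/2}v(2\kappa\rho)$ turns $L_\nu u=0$ into Whittaker's equation with the indices $\ell=i\nu\mu/\kappa$ and $|\nu|$. Hence
\begin{align}\label{Dnu}
D_\nu(\rho,\rho')
&=\frac{\Gamma(\frac12+|\nu|-\ell)}{\Gamma(1+2|\nu|)}\,
\frac{M_{\ell,|\nu|}(2\kappa\rho_<)\,W_{\ell,|\nu|}(2\kappa\rho_>)}{2\kappa\sqrt{\rho\rho'}}\nn
&=\int_0^\infty\frac{\dd s}{\sinh s}\,e^{2i\nu\mu s/\kappa}\,e^{-\kappa(\rho+\rho')\coth s}\,
I_{2|\nu|}\Big(\frac{2\kappa\sqrt{\rho\rho'}}{\sinh s}\Big).
\end{align}
The second line is the representation used for the Coulomb problem in \cite{Hostler}. It is formula 6.669.4 of \cite{GR} after the change of variable $\sinh s\to1/\sinh s$, with $\nu=0$ included by continuity. It requires ${\rm Re}(\frac12+|\nu|-\ell)>0$, which holds because $\ell$ is imaginary.

From now on we use the notation
\begin{align}\label{vars}
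\xi=\mu\rho,\quad C=\cosh s,\quad \sigma=\frac{s}{\sinh s},\quad
z=\frac{2\kappa\rho}{\sinh s},\quad \varphi=\frac{\mu s}{\kappa}=\frac{2\xi\sigma}{z}.
\end{align}

\subsection{Analysis of the frequency sum}

For $\rho\neq\rho'$, the sum and the integral over $\nu$ converge absolutely together with the $s$-integral, so we can perform them first. They produce
\begin{align}\label{Fdef}
\F(z,\varphi)\equiv2\Big(\sum_{\nu\in\mathbb Z}-\int\dd\nu\Big)e^{2i\nu\varphi}I_{2|\nu|}(z),
\end{align}
which is smooth and even in $\varphi$. By the generating function of the $I_n$, the sum contributes $2\cosh(z\cos\varphi)$. For the integral we use Schl\"afli's formula (8.431.5 of \cite{GR}),
\begin{align}
I_{\lambda}(z)=\frac1{2\pi}\int_{-\pi}^{\pi}\dd t\,e^{z\cos t-i\lambda t}
-\frac{\sin\pi\lambda}{\pi}\int_0^\infty\dd y\,e^{-z\cosh y-\lambda y}.
\end{align}
Taking its Fourier transform, we find for $\varphi\ge0$, $\varphi\ne\pi$,
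\begin{align}\label{F}
\F=e^{-z\cos\varphi}+\Theta(\varphi-\pi)\,e^{z\cos\varphi}+\int_0^\infty\dd y\,P\,e^{-z\cosh y},
\end{align}
where $\Theta$ is the step function and
\begin{align}
P&=\frac1\pi\bigg[\frac{\pi+\varphi}{(\pi+\varphi)^2+y^2}+\frac{\pi-\varphi}{(\pi-\varphi)^2+y^2}\bigg]
=\frac{2(\pi^2+y^2-\varphi^2)}{N},\label{P}\\
N&=\big[(\pi+\varphi)^2+y^2\big]\big[(\pi-\varphi)^2+y^2\big]\nn
&=(\pi^2+y^2-\varphi^2)^2+4\varphi^2y^2=(\varphi^2+y^2-\pi^2)^2+4\pi^2y^2.\label{N}
\end{align}
For small $\varphi$ the growing term $e^{z\cos\varphi}$ has cancelled. Therefore the $s$-integral converges at $s=0$ uniformly as $\rho'\to\rho$, and we can put $\rho'=\rho$.

The factor $\mu+i\nu/\rho$ in (\ref{dT}) acts on $\F$ as $\mu\big(1+\frac{\sigma}{z\varphi}\p_\varphi\big)$. In the last term of (\ref{F}) we use $\p_\varphi P=\p_y(4\varphi y/N)$ and integrate by parts. This gives
\begin{align}\label{K}
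\K&\equiv e^{-zC}\Big(1+\frac{\sigma}{z\varphi}\p_\varphi\Big)\F\nn
&=\Big(1+\frac{\sigma\sin\varphi}{\varphi}\Big)e^{-z(C+\cos\varphi)}
+\Theta(\varphi-\pi)\Big(1-\frac{\sigma\sin\varphi}{\varphi}\Big)e^{-z(C-\cos\varphi)}\nn
&\quad+\int_0^\infty\dd y\,\Big(P+\frac{4\sigma y\sinh y}{N}\Big)e^{-z(C+\cosh y)} .
\end{align}
With $\dd^2k=2\pi\kappa\,\dd\kappa$, the thermal density is
\begin{align}\label{dT2}
d_T(\mu,a)=\frac{\mu}{4\pi^2}\int_M^\infty\kappa\,\dd\kappa\int_0^\infty\frac{\dd s}{\sinh s}\,\K
=\frac{\mu a^2}{16\pi^2}\int_0^\infty\sinh s\,\dd s\int_{2M\rho/\sinh s}^\infty z\,\dd z\,\K .
\end{align}
At $\mu=m$ we have $M=0$, and (\ref{dT2}) becomes
\begin{align}\label{Idef}
d_c(a)\equiv d_T(m,a)=\frac{ma^2}{16\pi^2}\,I\Big(\frac ma\Big),\qquad
I(\xi)\equiv\int_0^\infty\sinh s\,\dd s\int_0^\infty z\,\dd z\;\K\big|_{\varphi=2\xi\sigma/z}.
\end{align}
No expansion has been made so far.

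\subsection{The chemical potential at the critical moment}
\label{mono}

In this subsection we show that (\ref{dT2}) converges, and that
\begin{align}\label{three}
\K>0,\qquad 2I-\xi I'>0,\qquad I+\xi I'>0\qquad\textrm{for all }\xi>0 .
\end{align}

Every term of (\ref{K}) contains a factor $e^{-E}$ with $E=z(C-c)$, where $c=\mp\cos\varphi$ or $c=-\cosh y$. We write $\K=\K_0+\K_1+\K_2-\K_3$. Here $\K_0$ is the sum of the first two terms, and $\K_1$, $\K_2$, $\K_3$ are the $y$-integrals with the weights $P_+$, $4\sigma y\sinh y/N$, $P_-$, respectively, where $P_\pm=\max(\pm P,0)$. All the weights are nonnegative. We denote by $\langle h\rangle_i$ the contribution of $\K_i$ to $I$ with $e^{-E}$ replaced by $h(E)e^{-E}$, and put $\langle h\rangle=\langle h\rangle_0+\langle h\rangle_1+\langle h\rangle_2-\langle h\rangle_3$. We need three estimates.

(a) Each fraction in the bracket of (\ref{P}) has a fixed sign, and its $y$-integral is $\pm\pi/2$. Hence $\int P_+\dd y\le1$ and $\int P_-\dd y\le\frac12$. Also, since $\sin\varphi/\varphi>-\frac14$, the weight of the first term of $\K_0$ exceeds $\frac34$.

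(b) From $N\ge4\pi^2y^2$ and $\sinh y/y\le(1+\cosh y)/2$, the weight of $\K_2$ is at most $\sigma(C+\cosh y)/2\pi^2$. Using $\int_0^\infty\dd y/(C+\cosh y)=\sigma$ and $\int_0^\infty s\sigma\,\dd s=\frac72\zeta(3)$, we get for $h\ge0$
\begin{align}\label{b}
\langle h\rangle_2\le\frac{7\zeta(3)}{4\pi^2}\int_0^\infty E\,h(E)e^{-E}\dd E .
\end{align}

(c) In $\langle h\rangle_3$ we use $\varphi$ instead of $z$, so that $z\,\dd z$ becomes $E^2(C+\cosh y)^{-2}\dd\varphi/\varphi$. With $v=\varphi^2-\pi^2-y^2$,
\begin{align}
\int_0^\infty\frac{\dd\varphi}{\varphi}P_-\le\int_0^\infty\frac{v\,\dd v}{(v+\pi^2)(v^2+4\pi^2y^2)}
=\frac{y+\ln\frac{\pi}{2y}}{\pi^2+4y^2}\le\frac{y+\ln\frac{\pi}{2y}}{\pi^2}.
\end{align}
The $s$-integral gives $1/(1+\cosh y)$. With this weight, the integrals of $y$ and $\ln\frac{\pi}{2y}$ are $2\ln2$ and Euler's constant $\gamma$. Thus for $h\ge0$
\begin{align}\label{c}
\langle h\rangle_3\le B\,\sup_{E>0}E^2h(E)e^{-E},\qquad B=\frac{\gamma+2\ln2}{\pi^2}<0.2 .
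\end{align}

By (a), $\K_0-\K_3\ge(\frac34-\frac12)e^{-z(C+1)}$, which is the first inequality of (\ref{three}). Also by (a), $\K_0+\K_1\le3e^{-zC}$ for $\varphi\le\pi/2$, and $\K_0+\K_1\le3$ in the remaining region $z<4\xi\sigma/\pi$. Together with (b), this gives an integrable majorant of $\K$, uniformly for bounded $\xi$. Therefore $d_T$ is finite, is continuous in $\mu$, and tends to zero as $\mu\to0$. The same bounds with $E/2$ in place of $E$ justify the differentiations below.

In the variables $(s,\varphi,y)$, the parameter $\xi$ enters only through the factor $z^2e^{-E}$, and both $z$ and $E$ are proportional to $\xi$. Hence $\xi\p_\xi\langle1\rangle_i=\langle2-E\rangle_i$, and
\begin{align}
2I-\xi I'=\langle E\rangle,\qquad I+\xi I'=\langle3-E\rangle .
\end{align}

In the first term of $\K_0$ we have $Ee^{-E}\ge z(C-1)e^{-z(C+1)}$. Using (a) and (\ref{c}), we obtain the second inequality of (\ref{three}):
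\begin{align}
\langle E\rangle\ge\langle E\rangle_0-\langle E\rangle_3
\ge\frac32\int_1^\infty\frac{(C-1)\,\dd C}{(C+1)^3}-27e^{-3}B=\frac38-27e^{-3}B>0.1 .
\end{align}

For the third inequality, we first rewrite $\langle3-E\rangle_0=\p_\xi(\xi\langle1\rangle_0)$. We use the variables $s$ and $p=\frac12z\sinh s$, in which the measure is $4p\,\dd p\,\dd s/\sinh s$ and $\varphi=\xi s/p$. Then $\p_\xi(\xi\K_0)=\p_\varphi(\varphi\K_0)$. Each of the two terms of $\varphi\K_0$ has the form $(\varphi+\sigma\p_\varphi c)\Psi$, where $\Psi=e^{-E}$ for $c=-\cos\varphi$ and $\Psi=\Theta(\varphi-\pi)e^{-E}$ for $c=\cos\varphi$. Since $\p_\varphi c$ vanishes at the step,
\begin{align}\label{step1}
\p_\varphi\big[(\varphi+\sigma\p_\varphi c)\Psi\big]=\big[1-\sigma c+\sigma z(1-c^2)\big]\Psi+\varphi\p_\varphi\Psi .
\end{align}
At fixed $p$ and $\xi$ we have $\varphi\p_\varphi=s\,\dd/\dd s-s\p_s$, where $\p_s$ is taken at fixed $p$ and $\varphi$. We integrate the total derivative by parts. There is no boundary term, because $\Psi\to0$ as $s\to0$ and $\sigma\to0$ as $s\to\infty$. With $\sinh s\,\p_s\sigma=1-\sigma C$ and $\sinh s\,\p_sE=z(cC-1)$,
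\begin{align}\label{step2}
\int_0^\infty\frac{\dd s}{\sinh s}\,\varphi\p_\varphi\Psi
=\int_0^\infty\frac{\dd s}{\sinh s}\big[\sigma C-1+\sigma z(cC-1)\big]\Psi .
\end{align}
The brackets on the right-hand sides of (\ref{step1}) and (\ref{step2}) add up to $\sigma(C-c)(1+zc)$. Thus
\begin{align}\label{ident}
\langle3-E\rangle_0=\int_0^\infty s\,\dd s\int_0^\infty z\,\dd z\,e^{-zC}\sum_c\,(C-c)(1+zc)e^{zc},
\end{align}
where the sum contains $c=-\cos\varphi$, and also $c=\cos\varphi$ if $\varphi>\pi$.

The function $(1+t)e^t$ increases for $t\ge-2$ and has the minimum $-e^{-2}$. Hence for $z\le1$ the sum in (\ref{ident}) is at least $(C-1)(1-z)e^{-z}$. For $z>1$ at most one term is negative, and the sum is at least $-(C+1)e^{-2}$. Extending the integral of the first bound to $z=\infty$ only lowers it. Therefore
\begin{align}\label{e0}
\langle3-E\rangle_0&\ge\int_0^\infty s\,\dd s\bigg[\frac{(C-1)^2}{(C+1)^3}-\frac{(C+1)^2}{C^2}e^{-C-2}\bigg]\nn
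&\ge\frac25\Big(\ln2+\frac34\Big)-3e^{-3}>0.427 .
\end{align}
The first integral was evaluated with the variable $\tanh(s/2)$. In the second we used $s\le\sinh s$, $1+C^{-1}\le2$ and $\int_1^\infty(C^{-1}+C^{-2})e^{-C}\dd C=e^{-1}$.

In $\K_1$ we have $E\ge E_0\equiv z(C+1)$. The supremum of $(E-3)e^{-E}$ over $E\ge E_0$ is $e^{-4}$ for $E_0\le4$, and $(E_0-3)e^{-E_0}$ otherwise. Its integral with $E_0\,\dd E_0$ is $19e^{-4}$, and $\int_1^\infty\dd C/(C+1)^2=\frac12$. We combine this with (a), and apply (\ref{b}) to $h=\max(E-3,0)$ and (\ref{c}) to $h=\max(3-E,0)$. The results are
\begin{align}\label{e123}
\langle3-E\rangle_1&\ge-\tfrac{19}{2}e^{-4}>-0.175,\nn
\langle3-E\rangle_2&\ge-\frac{7\zeta(3)}{4\pi^2}\,5e^{-3}>-0.054,\nn
\langle3-E\rangle_3&\le B\,E^2(3-E)e^{-E}\big|_{E=3-\sqrt3}<0.158 .
\end{align}
From (\ref{e0}) and (\ref{e123}), $\langle3-E\rangle>0.04$. This completes the proof of (\ref{three}).

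We can now locate the critical moment. Since $\K>0$, extending the $z$-integral in (\ref{dT2}) down to zero increases it. Since $\xi I(\xi)$ is strictly increasing,
\begin{align}\label{sat}
0<d_T(\mu,a)<\frac{\mu a^2}{16\pi^2}I\Big(\frac\mu a\Big)<d_c(a)\qquad\textrm{for }0<\mu<m .
\end{align}
Thus $d_c(a)$ is the largest density that the thermal excitations can carry, and it is reached only at $\mu=m$.

\subsection{Analysis in the relativistic situation}

As $\xi\to0$ we have $\varphi\to0$ at fixed $s$ and $z$. By dominated convergence,
\begin{align}\label{I0a}
I(0)=\int_0^\infty\dd s\int_0^\infty\dd z\,e^{-zC}\big[z\sinh s\,\F(z,0)+s\,\p_\varphi^2\F(z,0)\big].
\end{align}
Let $g(s)=\coth s-1/s$. From (\ref{Fdef}) and $\int_0^\infty e^{-zC}I_{2|\nu|}(z)\,\dd z=e^{-2|\nu|s}/\sinh s$,
\begin{align}\label{lap}
\int_0^\infty\dd z\,e^{-zC}\F(z,0)=\frac{2g(s)}{\sinh s},\qquad
\int_0^\infty\dd z\,e^{-zC}\p_\varphi^2\F(z,0)=-\frac{2g''(s)}{\sinh s}.
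\end{align}
In the first term of (\ref{I0a}) we integrate over $s$ first. What remains is the first expression in (\ref{lap}) at $s\to0$, which is $2/3$. Hence
\begin{align}\label{I0b}
I(0)=\frac23-2\int_0^\infty\sigma\,g''(s)\,\dd s
=\frac23+4\int_0^\infty\dd s\Big(\frac1{s^2\sinh s}-\frac{s\cosh s}{\sinh^4s}\Big).
\end{align}

To evaluate the last integral, we insert $s^\epsilon$, split it for ${\rm Re}\,\epsilon>2$, and continue analytically to $\epsilon=0$. We use
\begin{align}
S(\beta)\equiv\int_0^\infty\frac{s^{\beta-1}\dd s}{\sinh s}=2(1-2^{-\beta})\Gamma(\beta)\zeta(\beta),\qquad
\frac{2}{\sinh^3s}=\Big(\frac1{\sinh s}\Big)''-\frac1{\sinh s}.
\end{align}
After integrations by parts, the integral equals
\begin{align}
S(\epsilon-1)-\frac{1+\epsilon}{6}\big[\epsilon(\epsilon-1)S(\epsilon-1)-S(\epsilon+1)\big].
\end{align}
Up to $O(\epsilon)$, we have $S(\epsilon+1)=\epsilon^{-1}+\ln2$ and $S(\epsilon-1)=-\frac16[\epsilon^{-1}+1-\gamma-2\ln2-12\zeta'(-1)]$. The poles cancel, and
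\begin{align}\label{I0}
I(0)=\frac23\Big[\frac56+\gamma+3\ln2+12\zeta'(-1)\Big]\simeq1.0033 .
\end{align}

Let us compare this with \cite{Takeuchi}. The term $2/3$ in (\ref{I0b}) gives the density $ma^2/24\pi^2$. This is the value of the integral in \cite{Takeuchi} before the finite constant is removed from it. The second term comes from the coupling $2i\nu\mu\rho$ in (\ref{Lnu}). Without the factor $\sigma$ it would also be $2/3$, and we would obtain the inertial value $4/3$. A deviation of order one is natural, because the thermal wavelength $1/T_U=2\pi\rho$ exceeds the distance to the horizon.

\subsection{Analysis in the non-relativistic situation}

We now take $\xi\to\infty$, and first show that $\K_1$, $\K_2$ and $\K_3$ contribute only $O(1/\xi)$. In these terms $E\ge z(C+1)\ge4\xi/\varphi$. For $\varphi\le\sqrt\xi$ we thus have $e^{-E}\le e^{-2\sqrt\xi}e^{-E/2}$, and the contribution is exponentially small by (a) and (b). For $\varphi>\sqrt\xi$ and large $\xi$, (\ref{N}) gives $\sqrt N\ge\varphi^2-\pi^2\ge\xi/2$. Hence $|P|\le2/\sqrt N\le4/\xi$ and $4y/N\le4/(\pi\xi)$, and the remaining integrals converge.

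Next we divide $\K_0$ into the cells $\varphi=b+\delta$, where $b=\pi w$, $|\delta|<\pi$ and $w=1,2,\ldots$. The first term of $\K_0$ gives the odd $w$, and the second gives the even $w$. Then $\langle1\rangle_0=\sum_wT_w$, with
\begin{align}\label{Tw}
T_w=4\xi^2\int_0^\infty s\sigma\,\dd s\int_{-\pi}^{\pi}\frac{\dd\delta}{\varphi^3}
\Big(1-\frac{\sigma\sin\delta}{\varphi}\Big)e^{-\xi R/\varphi},\qquad R=2\sigma(C-\cos\delta).
\end{align}
The function $R$ vanishes only at $r^2\equiv s^2+\delta^2=0$, where $R=r^2-r^4/12+O(r^6)$, and it grows linearly at large $s$. We put $(s,\delta)=\sqrt{b/\xi}\,(\hat s,\hat\delta)$. At fixed $w$, Laplace's method gives
\begin{align}\label{Twexp}
T_w&=\frac{2\xi^{1/2}}{\pi w^{3/2}}\bigg[1+\frac b\xi\,\overline{\Big(\frac{\hat r^4}{12}-\frac{\hat s^2}{6}\Big)}
+\frac1{b\xi}\,\overline{\hat\delta^2\Big(10-5\hat r^2+\frac{\hat r^4}2\Big)}+o(\xi^{-1})\bigg]\nn
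&=\frac{2\xi^{1/2}}{\pi w^{3/2}}\bigg[1+\frac{7b}{48\xi}+\frac{15}{16b\xi}+o(\xi^{-1})\bigg],
\end{align}
where the bar is the average with the weight $\hat s\,e^{-\hat r^2}$.

The term $7b/48\xi$ cannot be summed over $w$ as it stands. We therefore compare $T_w$ with
\begin{align}
T_w^0=\frac1\xi\,\tau\Big(\frac b\xi\Big),\qquad
\tau(u)=\frac4{u^3}\int_0^\infty s\sigma\,\dd s\int_{-\pi}^\pi\dd\delta\,e^{-R/u},
\end{align}
whose expansion is (\ref{Twexp}) without the term $15/(16b\xi)$. For $w\ge2$, we expand the integrand of (\ref{Tw}) in $\delta/b$ and $\sigma\sin\delta/b$, both of modulus at most $\frac12$. The linear terms are odd in $\delta$ and drop out. Taylor's formula then gives, uniformly in $w$ and $\xi$,
\begin{align}
|T_w-T_w^0|\le{\rm const}\cdot\frac{\xi^2}{b^5}\int s\sigma\,\dd s\int\dd\delta\,\delta^2e^{-\xi R/2b}
\le{\rm const}\cdot\xi^{-1/2}w^{-5/2}.
\end{align}
By dominated convergence,
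\begin{align}\label{diff}
\sum_w(T_w-T_w^0)=\frac{15\,\zeta(5/2)}{8\pi^2}\,\xi^{-1/2}+o(\xi^{-1/2}).
\end{align}

It remains to sum $T_w^0$. We have $\tau(u)=2\sqrt\pi\,u^{-3/2}[1+\frac7{48}u+O(u^2)]$ at small $u$ and $\tau(u)=O(u^{-3})$ at large $u$, and these expansions can be differentiated. Hence $\tau(u)-2\sqrt\pi\,[u^{-3/2}+\frac7{48}u^{-1/2}e^{-u}]$ is integrable and of bounded variation. Its sum over $u=wt$ is therefore its integral divided by $t$, up to $O(1)$. Using also $\sum_ww^{-1/2}e^{-wt}=\sqrt{\pi/t}+\zeta(\frac12)+O(t)$, we find as $t\to0$
\begin{align}\label{harm}
\sum_w\tau(wt)=2\sqrt\pi\Big[\frac{\zeta(3/2)}{t^{3/2}}+\frac{7\zeta(1/2)}{48\,t^{1/2}}\Big]
+\frac1t\int_0^\infty\dd u\big[\tau(u)-2\sqrt\pi\,u^{-3/2}\big]+O(1).
\end{align}
The integral here vanishes. To see this, we write
\begin{align}
2\sqrt\pi\,u^{-3/2}=\frac4{u^3}\int_0^\infty s\,\dd s\int_{-\infty}^\infty\dd\delta\,e^{-r^2/u},
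\end{align}
and integrate over $u$ and $\delta$ first. This is allowed because the $u$-integral of the modulus of the difference of the two integrands is $O(s/r^2)$ near $r=0$, and is integrable elsewhere. The result is
\begin{align}
2\pi\int_0^\infty\dd s\Big(\frac{\cosh s}{\sinh^2s}-\frac1{s^2}\Big)=2\pi\Big[\frac1s-\frac1{\sinh s}\Big]_0^\infty=0 .
\end{align}
Combining (\ref{diff}) with (\ref{harm}) at $t=\pi/\xi$, we obtain
\begin{align}\label{INR}
I(\xi)=\frac2\pi\bigg[\zeta(3/2)\,\xi^{1/2}
+\Big(\frac{15\,\zeta(5/2)}{16\pi}+\frac{7\pi\,\zeta(1/2)}{48}\Big)\xi^{-1/2}\bigg]+o(\xi^{-1/2}).
\end{align}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The particle density and critical acceleration}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From (\ref{Idef}) and (\ref{three}),
\begin{align}
\frac{\p d_c}{\p a}=\frac{ma}{16\pi^2}\,\big(2I-\xi I'\big)\Big|_{\xi=m/a}>0 .
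\end{align}
By (\ref{INR}), $d_c\to0$ as $a\to0$, and by (\ref{I0}), $d_c\to\infty$ as $a\to\infty$. Together with (\ref{states}), (\ref{sat}) and the continuity of $d_T$ in $\mu$, this proves our main result.

\emph{For every $m>0$ and $d>0$, the equation}
\begin{align}\label{result}
d=\frac{m\,a_c^2}{16\pi^2}\,I\Big(\frac m{a_c}\Big)
\end{align}
\emph{has exactly one solution $a_c$. For every $a>0$ there is a state in (\ref{states}) with the density $d$ at $\rho=1/a$. If $a>a_c$, every such state is normal, with $\mu<m$. If $a<a_c$, every such state is condensed, with the condensate fraction}
\begin{align}
\frac{2m|\alpha|^2}{d}=1-\frac{a^2\,I(m/a)}{a_c^2\,I(m/a_c)} .
\end{align}

In the relativistic situation $d/m^3\to\infty$, (\ref{I0}) gives
\begin{align}\label{acR}
a_c=2\pi\sqrt{\frac{3d}{m}}\,
\bigg[\frac{2}{\frac56+\gamma+3\ln2+12\zeta'(-1)}\bigg]^{1/2}\big(1+o(1)\big)
\simeq1.153\times2\pi\sqrt{\frac{3d}m}.
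\end{align}
Thus the dependence on $d$ and $m$ in (\ref{old}) survives when $\rho$ is not frozen, but the coefficient changes.

In the non-relativistic situation $d/m^3\to0$, (\ref{INR}) gives
\begin{align}\label{acNR}
a_c&=a_0\bigg[1-\Big(\frac{5\,\zeta(5/2)}{8\pi}+\frac{7\pi\,\zeta(1/2)}{72}\Big)\frac{a_0}{\zeta(3/2)\,m}
+o\Big(\frac{a_0}m\Big)\bigg]\simeq a_0\Big[1+0.0686\,\frac{a_0}m\Big],\nn
a_0&=\frac{4\pi^2}{m}\Big(\frac{d}{\zeta(3/2)}\Big)^{2/3}.
\end{align}
This expression contains two checks of (\ref{result}). First, $a_0/2\pi$ is Einstein's critical temperature. Second, the term with $\zeta(5/2)$ is the relativistic correction $-\frac54\frac{\zeta(5/2)}{\zeta(3/2)}\frac Tm$ of an inertial gas (see \cite{Kremer}, for example), which equals $-0.102\,a_0/m$. The term with $\zeta(1/2)$ has no inertial counterpart. It equals $+0.171\,a_0/m$ and reverses the sign of the correction.

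%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Summary}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We have obtained the critical acceleration for the BEC of a free complex scalar field in the Rindler space for all $m/a_c$, as the unique solution of (\ref{result}). The dependence on the distance to the horizon was kept exactly, and the only subtraction was that of the ground state. In the relativistic situation, (\ref{acR}) replaces the formula (\ref{old}) of \cite{Takeuchi}. The non-relativistic situation, which was left open there, is given by (\ref{acNR}). In both limits the critical Unruh temperature is higher than the critical temperature of an inertial gas of the same density.

These results refer to the gas supported by the potential (\ref{A}), which is the one required by a uniform condensate of particles of constant mass. They also refer to the density measured from the Rindler ground state, so the vacuum polarization by the supporting field is not included. We have not shown that $\mu$ is unique in the normal phase, since the critical acceleration does not depend on this. The self-interaction of the gas and its back-reaction on the supporting field remain to be studied.

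\end{document}
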